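\documentclass[oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short derivation of the time dependent Gross-Pitaevskii equation for interactions of arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pickl \cite{source} derived the Gross-Pitaevskii equation for interactions of arbitrary sign from a Gr\"onwall estimate for a truncated count of the particles outside the condensate. We obtain this estimate from a single variance computation, a law of large numbers for the potential felt by one particle.

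The exponent stated in the preprint \cite{source} is not correct for all values of the parameters. We prove the estimate with that exponent in every case in which it is correct, and with the best possible exponent in all other cases. The resulting bound gives convergence for $\beta<1/6$.
\end{abstract}

\section{Introduction}

Consider $N$ bosons whose normalized, symmetric wave function $\Psi^t\in L^2(\R^{3N})$ solves
\begin{equation}\label{schroe}
i\dot\Psi^t=H_N\Psi^t,\qquad
H_N=\sum_{j=1}^N\big(-\Delta_j+A^t(x_j)\big)+\frac1N\sum_{j<k}V(x_j-x_k).
\end{equation}
Here $A^t$ is a real external potential, and the interaction depends on $N$ as follows.

\begin{assumption}\label{v}
$V(x)=N^{3\beta}v(N^\beta x)$, where $v\in L^\infty(\R^3)$ is real, even and compactly supported.
\end{assumption}

If almost all particles start in a normalized state $\phi^0$, one expects to find almost all of them later in the state $\phi^t$ given by the Gross-Pitaevskii equation
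\begin{equation}\label{gp}
i\dot\phi^t=\big(-\Delta+A^t+a|\phi^t|^2\big)\phi^t,\qquad a=\int v(x)\,d^3x .
\end{equation}
Solutions are meant in the usual mild sense: $-\Delta+A^t$ generates a unitary propagator, both equations hold in Duhamel form, and $\|\phi^t\|_\infty^2$ is locally integrable in $t$.

Pickl \cite{source} confirmed this expectation without a sign condition on $v$, using the counting method of \cite{simple,kp}. He splits the derivative of the counting functional into three terms by means of a calculus of shifted weights, and each term needs its own argument. Chong \cite{chong} uses the same method. In the Hartree setting, Ben Porat and Golse \cite{bg} express the derivative through the deviation of a quantum empirical measure from the mean field, and then split it into four terms.

We do not split the derivative in this way. We bound it by one quantity, the difference between the true potential and the mean field felt by the first particle. In a state with a definite number of particles outside the condensate, the mean square of this difference takes only a few lines to estimate. No shifted or inverse weights, auxiliary Poisson equation or Fock space are needed.

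The functional and the elementary bounds in Lemma \ref{count} and Proposition \ref{norms} are Pickl's. So is the idea of summing over the partners of one particle before applying Cauchy-Schwarz, which he uses for one of his three terms. Sectors with a definite number of excitations are standard, see \cite{lns}. The variance computation is modelled on the classical one for propagation of chaos \cite{sznitman}.

The theorem cannot be proved exactly as printed in the preprint \cite{source}, because one error term is missing there (Section \ref{sharp}). With this term the range of convergence is $\beta<1/6$ instead of $\beta<1/3$. We claim no credit for the corrected range: Chong \cite{chong} quotes the journal version \cite{journal} with $\beta<1/6$. For small, smooth, factorized data and $A^t=0$ he reaches $\beta<1/3$ through the Bogoliubov approximation of \cite{nn}. We do not reprove that result.

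\section{Sorting by the number of bad particles}

As in \cite{source}, a particle is called bad if it is not in the state $\phi$.

\begin{definition}
Let $\phi\in L^2(\R^3)$ be normalized. Let $p_j$ be the projector $|\phi\rangle\langle\phi|$ acting on the variable $x_j$, and put
$$q_j=1-p_j,\qquad \cN=\sum_{j=1}^Nq_j .$$
For $\Psi\in L^2(\R^{3N})$ let $\Psi_k$ be its component in the eigenspace $\cN=k$, with $\Psi_k=0$ for $k>N$.
\end{definition}

The sum $\Psi=\sum_{k=0}^N\Psi_k$ is orthogonal, and each $\Psi_k$ is symmetric if $\Psi$ is.

\begin{notation}
We write $\rho=|\phi|^2$ and $b=\|\phi\|_\infty$. The norm $\|\cdot\|$ is that of $L^2$, and scalar products are antilinear on the left. Constants $C$ depend on $v$ only. Note that $\|V\|_1=\|v\|_1$ and $\|V\|=N^{3\beta/2}\|v\|$.
\end{notation}

\begin{lemma}\label{count}
For symmetric $\Psi$,
$$\|q_1\Psi_k\|=\sqrt{k/N}\,\|\Psi_k\|,\qquad \|q_1q_2\Psi_k\|\le (k/N)\,\|\Psi_k\| .$$
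\end{lemma}

\begin{proof}
Take the expectations of $\cN=\sum_jq_j$ and $\cN(\cN-1)=\sum_{j\ne l}q_jq_l$ in $\Psi_k$. Then use symmetry and $\frac{k(k-1)}{N(N-1)}\le\frac{k^2}{N^2}$.
\end{proof}

\section{Derivation of the Gross-Pitaevskii equation}

Pickl's functional counts the bad particles up to the threshold $N^\lambda$.

\begin{definition}
For $0<\lambda<1$ let $m(k)=\min\{k/N^\lambda,1\}$ and
$$\alpha(\Psi,\phi)=\langle\Psi,m(\cN)\Psi\rangle=\sum_km(k)\|\Psi_k\|^2 .$$
\end{definition}

The estimate involves the exponent $\delta_\lambda$ of \cite{source} and a second exponent $\kappa_\lambda$:
$$\delta_\lambda=\tfrac12\max\{1-\lambda-4\beta,\;-1+\lambda+3\beta\},\qquad
\kappa_\lambda=\min\{3\beta-\lambda,\;\tfrac12(3\beta-\lambda)\}.$$

\begin{theorem}\label{main}
Let $0<\lambda,\beta<1$ and let Assumption \ref{v} hold. Let $\Psi^t$ and $\phi^t$ solve (\ref{schroe}) and (\ref{gp}) up to a time $T\le\infty$, with $\phi^t\in L^\infty$ and $\Delta|\phi^t|^2\in L^2$. Let $C_v$ be any constant above a threshold that depends on $v$ only, and put
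$$\alpha^t=\alpha(\Psi^t,\phi^t),\qquad G^t=\int_0^tC_v\|\phi^s\|_\infty^2\,ds,\qquad \delta=\max\{\delta_\lambda,\kappa_\lambda\},$$
$$K^\phi=C_v\big(\|\Delta|\phi|^2\|+\|\phi\|_\infty+1\big)\|\phi\|_\infty .$$
Then for all finite $t\in[0,T]$
\begin{equation}\label{integral}
\alpha^t\le e^{G^t}\alpha^0+N^{\delta}\int_0^te^{G^t-G^s}\big(K^{\phi^s}+1\big)\,ds .
\end{equation}
The summand $1$ can be omitted if $\delta$ is replaced by $\delta'=\max\{\delta_\lambda,\frac12(3\beta-\lambda)\}$. If $C_v\|\phi^s\|_\infty^2\ge2$ on $[0,t]$, then (\ref{integral}) implies
\begin{equation}\label{closed}
\alpha^t\le e^{G^t}\alpha^0+\big(e^{G^t}-1\big)\sup_{s\le t}K^{\phi^s}\,N^{\delta}.
\end{equation}
\end{theorem}

\begin{remark}
(a) We have $\delta<0$ exactly if $\max\{3\beta,1-4\beta\}<\lambda<1-3\beta$. Such $\lambda$ exist exactly if $\beta<1/6$.

(b) Theorem 3.2 of \cite{source} asserts (\ref{closed}) with $\delta_\lambda$ in place of $\delta$. Here we read its $N^{-\delta_\lambda}$ as $N^{\delta_\lambda}$ and take the signs in (\ref{gp}) as in its proof. We read its $K^{\phi^t}$ as the supremum that Gr\"onwall's lemma produces. If $\kappa_\lambda\le\delta_\lambda$, the two exponents agree. If $\kappa_\lambda>\delta_\lambda$, the assertion is false and $\delta$ is optimal, see Section \ref{sharp}. As far as we recall, $\delta'\ge\delta$ is the exponent of \cite{journal}, whose text we have not had at hand.

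(c) For a given solution and finite $t$, the condition preceding (\ref{closed}) can be met by enlarging $C_v$, since $\|\phi^s\|_\infty$ is positive and lower semicontinuous in $s$. Without some condition of this kind (\ref{closed}) fails for every exponent, see again Section \ref{sharp}.
\end{remark}

\subsection{Consequences for the reduced density matrix}

Let $\mu^\Psi$ be the reduced one particle density matrix of a normalized symmetric $\Psi$, and let
$$d=1-\langle\phi,\mu^\Psi\phi\rangle=\|q_1\Psi\|^2=\langle\Psi,\cN\Psi\rangle/N .$$
From $k/N\le m(k)\le k/N^\lambda$ we get $d\le\alpha\le N^{1-\lambda}d$. Moreover the trace norm of $\mu^\Psi-|\phi\rangle\langle\phi|$ is at most $2\sqrt d$. For a pure state this is an equality, and for a mixture it follows from the concavity of the square root.

Suppose that $\delta<0$, that the integral in (\ref{integral}) is finite, and that $d=o(N^{\lambda-1})$ initially. Then the Theorem gives $\mu^{\Psi^t}\to|\phi^t\rangle\langle\phi^t|$ in trace norm.

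\subsection{Proof of the Theorem}

The boundedness of $\phi$ enters through the following operator norms.

\begin{proposition}\label{norms}
For $f\in L^2(\R^3)$, the operators $f(x_1)p_1$ and $f(x_1-x_2)p_1$ have norm at most $b\|f\|$. The operator $p_2V(x_1-x_2)p_1$ has norm at most $b^2\|v\|_1$.
\end{proposition}

\begin{proof}
Write $p_1\Psi=\phi(x_1)\chi(x_2,\dots,x_N)$ and integrate over $x_1$ first. For the last claim write $V=|V|^{1/2}\operatorname{sgn}(V)|V|^{1/2}$ and apply the first claim on each side.
\end{proof}

Our aim is the differential inequality
\begin{equation}\label{aim}
|\dot\alpha|\le Cb\sqrt\alpha\,\Big(b\sqrt\alpha+(1+\|\Delta\rho\|)N^{\delta_\lambda}+N^{(3\beta-\lambda)/2}\Big).
\end{equation}

\begin{definition}
Let $W$ be the interaction minus the mean field, and let $F$ be the part of $W$ that involves $x_1$:
$$W=\frac1N\sum_{j<k}V(x_j-x_k)-a\sum_{j=1}^N\rho(x_j),\qquad
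F=\frac1N\sum_{j=2}^NV(x_1-x_j)-a\rho(x_1).$$
Further let
\begin{equation}\label{gamma}
\gamma(\Psi,\phi)=i\langle\Psi,[W,m(\cN)]\Psi\rangle
=2\sum_{k<l}\big(m(l)-m(k)\big)\operatorname{Im}\langle\Psi_l,W\Psi_k\rangle .
\end{equation}
\end{definition}

\begin{lemma}\label{derivative}
The function $\alpha^t$ is locally absolutely continuous with $\dot\alpha^t=\gamma(\Psi^t,\phi^t)$. For symmetric $\Psi$,
\begin{equation}\label{flux}
|\gamma(\Psi,\phi)|\le2N^{1-\lambda}\sum_{k<N^\lambda}\big(\|q_1\Psi_{k+1}\|+\|q_1\Psi_{k+2}\|\big)\,\|Fp_1\Psi_k\| .
\end{equation}
\end{lemma}

\begin{proof}
With $h=-\Delta+A^t+a\rho$ we have $H_N=\sum_jh_j+W$ and $\dot q_j=-i[h_j,q_j]$. Since $m(\cN)$ is a polynomial in the $q_j$, its derivative is $-i[\sum_jh_j,m(\cN)]$. Hence $\dot\alpha=\gamma$. To avoid domain questions, do this computation in the interaction picture of $-\Delta+A^t$, where $\alpha$ is unchanged and all generators are bounded.

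As $W-F$ does not depend on $x_1$, symmetry gives
\begin{align*}
(l-k)\langle\Psi_l,W\Psi_k\rangle&=\langle\Psi_l,[\cN,W]\Psi_k\rangle=N\langle\Psi_l,[q_1,F]\Psi_k\rangle\\
&=N\langle q_1\Psi_l,Fp_1\Psi_k\rangle-N\langle p_1\Psi_l,Fq_1\Psi_k\rangle .
\end{align*}
Each summand of $F$ involves at most one of the particles $2,\dots,N$. So it changes the number of bad particles among them by at most one. This number is $k$ in $p_1\Psi_k$ and $k-1$ in $q_1\Psi_k$. For $l>k$ the last scalar product therefore vanishes, and the one before it vanishes unless $l\le k+2$. Insert this in (\ref{gamma}), and note that $\frac{m(l)-m(k)}{l-k}$ lies in $[0,N^{-\lambda}]$ and is zero for $k\ge N^\lambda$.
\end{proof}

It remains to show that $F$ is small. For $k=0$ the particles are independent, and this is the law of large numbers: the cross terms in the variance vanish. For $k>0$ only two kinds of cross terms survive, and both carry projectors $q$ on each side.

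\begin{lemma}\label{lln}
If $\Psi$ is symmetric and $\cN\Psi=k\Psi$, then
$$\|Fp_1\Psi\|\le Cb\left(b\sqrt{\frac kN}+N^{3\beta/2}\Big(\frac1{\sqrt N}+\frac kN\Big)+N^{-2\beta}\|\Delta\rho\|\right)\|\Psi\| .$$
\end{lemma}

\begin{proof}
Let $\|\Psi\|=1$. Write $F=\frac1N\sum_{j\ge2}u_j+r(x_1)$ with
$$u_j=V(x_1-x_j)-(V*\rho)(x_1),\qquad r=(V*\rho-a\rho)-\tfrac1NV*\rho .$$
Then $p_ju_jp_j=0$. Since $\|V*\rho\|\le\|V\|$, Proposition \ref{norms} gives $\|u_jp_1\|_{op}\le2b\|V\|$.

As $v$ is even, the map $\rho\mapsto V*\rho-a\rho$ has the Fourier multiplier $\int v(x)\big(\cos(N^{-\beta}\xi\cdot x)-1\big)d^3x$, whose modulus is at most $CN^{-2\beta}|\xi|^2$. Thus
$$\|r(x_1)p_1\Psi\|\le b\|r\|\le Cb\big(N^{-2\beta}\|\Delta\rho\|+N^{3\beta/2-1}\big).$$

For the sum of the $u_j$ put $w=p_1u_2u_3p_1$ (or $w=0$ if $N=2$). By symmetry
$$\Big\|\frac1N\sum_{j\ge2}u_jp_1\Psi\Big\|^2\le\frac{4b^2\|V\|^2}N+|\langle\Psi,w\Psi\rangle| .$$
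Insert $1=(p_2+q_2)(p_3+q_3)$ on both sides of $w$. Since $\cN\Psi=k\Psi$ and $w$ commutes with $\cN-q_2-q_3$, only terms with equally many $q$'s on both sides contribute. Also $p_2wp_2=p_3wp_3=0$. What remains is
$$\langle\Psi,w\Psi\rangle=\langle u_2p_1q_2q_3\Psi,\,u_3p_1q_2q_3\Psi\rangle
+2\operatorname{Re}\langle p_2u_2p_1q_2\Psi,\,p_3u_3p_1q_3\Psi\rangle ,$$
where we used $[p_2,u_3]=[p_3,u_2]=0$. In the last term $u_j$ can be replaced by $V(x_1-x_j)$, because $p_jq_j=0$. Proposition \ref{norms} and Lemma \ref{count} now give
$$|\langle\Psi,w\Psi\rangle|\le4b^2\|V\|^2\,\frac{k^2}{N^2}+2b^4\|v\|_1^2\,\frac kN .$$
With $\|V\|=N^{3\beta/2}\|v\|$ the Lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k<N^\lambda$ and $l\le k+2$, so that $l\le3N^\lambda$. By Lemmas \ref{count} and \ref{lln},
\begin{align*}
N^{\frac{1-\lambda}2}\|q_1\Psi_l\|&\le\sqrt{3m(l)}\,\|\Psi_l\|,\\
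N^{\frac{1-\lambda}2}\|Fp_1\Psi_k\|&\le Cb\Big(b\sqrt{m(k)}+(1+\|\Delta\rho\|)N^{\delta_\lambda}+N^{(3\beta-\lambda)/2}\Big)\|\Psi_k\| .
\end{align*}
Cauchy-Schwarz in the sum (\ref{flux}) gives (\ref{aim}).

Let $C$ be the constant in (\ref{aim}) and let $C_v\ge2C+C^2$. Using $\sqrt\alpha\le1$ in the last two terms we obtain
$$|\dot\alpha|\le C_vb^2\alpha+K^\phi N^{\delta'} .$$
For $\lambda\le3\beta$ we have $\delta'=\delta$. For $\lambda>3\beta$ we can instead bound the last term of (\ref{aim}) by $C^2b^2\alpha+N^{3\beta-\lambda}$. In both cases
$$|\dot\alpha|\le C_vb^2\alpha+(K^\phi+1)N^{\delta}.$$
Gr\"onwall's lemma gives both versions of (\ref{integral}). Finally, if $C_vb^2\ge2$, then $K^\phi\ge2$ and so $K^\phi+1\le C_vb^2K^\phi$. Inserting this in (\ref{integral}) gives (\ref{closed}).
\end{proof}

\subsection{Necessity of the corrections}\label{sharp}

This section is not needed for the Theorem. It shows that the exponent $\kappa_\lambda$ and the condition preceding (\ref{closed}) cannot be omitted. In \cite{source} the corresponding error term is lost at the end of the proof of Lemma 3.7(b). The factors estimated there multiply to $b\sqrt\alpha\,N^{(3\beta-\lambda)/2}$, the last term of (\ref{aim}), but the result is recorded with an extra factor $N^{-1/2}$. Pair states of the kind familiar from Bogoliubov theory show that this term is really present.

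\begin{proposition}\label{lower}
Let $v\ne0$, $0<\lambda,\beta<1$ and $L>0$, and let $\phi\in L^\infty$ with $\|\phi\|=1$. There is a $c>0$ such that for every large $N$ some normalized symmetric $\Psi$ satisfies
$$\gamma(\Psi,\phi)\ge L\,\alpha(\Psi,\phi)+cN^{\kappa_\lambda}.$$
\end{proposition}

\begin{proof}
Let $g_0=V(x_1-x_2)\phi(x_1)\phi(x_2)$ and $g=q_1q_2g_0$. Then
\begin{equation}\label{g}
\|g-g_0\|\le2b^2\|v\|_1,\qquad
\|g_0\|^2=N^{3\beta}\iint v(z)^2\rho(x)\rho(x-N^{-\beta}z)\,d^3x\,d^3z .
\end{equation}
The integral tends to $\|v\|^2\|\rho\|^2$. So there is a $c_0>0$ with $\|g\|\ge c_0N^{3\beta/2}$ for large $N$.

For $2j\le N$ define
$$X_j=\sum_\pi\ \prod_{\{k,l\}\in\pi}g(x_k,x_l)\prod_{k\text{ not covered by }\pi}\phi(x_k),$$
where $\pi$ runs over all sets of $j$ disjoint pairs in $\{1,\dots,N\}$. The function $X_j$ is symmetric and has exactly $2j$ bad particles. Two of its summands are orthogonal unless they cover the same indices. In that case their pairs form alternating cycles, and their scalar product is a product of traces of powers of $g^*g$, with $g$ viewed as an integral operator. All these scalar products are thus nonnegative. Keeping only the diagonal ones gives
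$$\|X_j\|^2\ge\frac{N!}{(N-2j)!\,2^j\,j!}\,\|g\|^{2j}.$$

The operator $W$ can add two bad particles only by acting on two uncovered indices. Hence $(WX_j)_{2j+2}=\frac{j+1}NX_{j+1}$. With $e_j=X_j/\|X_j\|$ we get
$$\tau_j:=\langle e_{j+1},We_j\rangle=\frac{j+1}N\,\frac{\|X_{j+1}\|}{\|X_j\|}.$$
For $1\le n\le N/4$ it follows that
$$\prod_{j=0}^{n-1}\tau_j^2=\frac{(n!)^2}{N^{2n}}\|X_n\|^2\ge n!\Big(\frac{\|g\|^2}8\Big)^n\ge\Big(\frac{n\|g\|^2}{25}\Big)^n .$$
So $\tau_j\ge\sqrt n\,\|g\|/5$ for some $j<n$.

Fix $0<\varepsilon\le1/4$ with $L\sqrt\varepsilon\le c_0/10$. Take $n=\lfloor\varepsilon N^{\min\{\lambda,3\beta\}}\rfloor$, choose $j$ as above, and put $\Psi=(e_j-ie_{j+1})/\sqrt2$. Then $\alpha\le2nN^{-\lambda}$, and (\ref{gamma}) gives
$$\gamma=\big(m(2j+2)-m(2j)\big)\tau_j=2N^{-\lambda}\tau_j .$$
Therefore $\gamma-L\alpha\ge\frac{c_0}5\sqrt n\,N^{3\beta/2-\lambda}\ge cN^{\kappa_\lambda}$.
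\end{proof}

To apply this, let $\omega>0$ and take
$$\phi=(\omega/\pi)^{3/4}e^{-\omega|x|^2/2},\qquad A^t=\omega^2|x|^2-3\omega-a|\phi|^2 .$$
Then $\phi^t=\phi$ solves (\ref{gp}), and $\alpha^t$ is continuously differentiable by Lemma \ref{derivative}.

Suppose that (\ref{integral}) or (\ref{closed}) holds, for all $N$ and all initial states, with some exponent $\eta$ in place of $\delta$. The two sides agree at $t=0$. Comparing their derivatives there gives
$$\gamma(\Psi^0,\phi)\le C_vb^2\,\alpha(\Psi^0,\phi)+O(N^\eta)$$
uniformly in $\Psi^0$. Proposition \ref{lower} forces $\eta\ge\kappa_\lambda$. Together with the Theorem, this shows that the exponent $\delta_\lambda$ is valid if and only if $\kappa_\lambda\le\delta_\lambda$. For example, $\beta=\frac14$ and $\lambda=\frac18$ give $\delta_\lambda=-\frac1{16}$ and $\kappa_\lambda=\frac5{16}$, so the bound printed in \cite{source} fails with either sign of its exponent.

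Finally, fix $N\ge2$ and $C_v$, and let $\omega\to0$, so that $b\to0$. By (\ref{g}), $\|g\|/b\to2^{-3/4}\|V\|$. For $\Psi^0=(e_0-ie_1)/\sqrt2$ we therefore find that $\gamma=m(2)\tau_0\ge m(2)\|g\|/2$ is at least a positive multiple of $b$. But (\ref{closed}), with any exponent, would give $\gamma\le O(b^2)$. So with a constant depending on $v$ only, the closed form (\ref{closed}) needs a lower bound on $\|\phi^s\|_\infty$, whereas (\ref{integral}) does not.

\end{document}
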